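\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\exlex}[1]{(#1)_{\mathsf{ex/lex}}}
\newcommand{\mem}{\mathrel{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}
\title{An Elementary Proof of the Characterization of\\
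$\exists$-Supercompactifiable Triposes and Doctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maietti and Trotta proved that a full tripos is $\exists$-supercompactifiable
exactly when its base has weak dependent products and a generic proof, and that
a doctrine is $\exists$-supercompactifiable exactly when its full existential
completion is a tripos. Their proofs pass through toposes and rest on Menni's
theorem on exact completions. We prove both statements from the definitions.
The main step obtains weak dependent products from weak power objects by coding
sections by their graphs. One quotient then gives the remaining equivalence,
with the exact category of elements being a topos, and Menni's theorem comes
out as a consequence.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Triposes were introduced by Hyland, Johnstone and Pitts~\cite{HJP} as a common
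source of localic and realizability toposes. Maietti and Trotta~\cite{MT}
recently extended to triposes the relation between presheaves and sheaves on a
locale. For a doctrine $P$ on a category $\mC$, they replace presheaves by the
exact completion $\sE_P$ of the category of elements $\mG_P$, and the frame of
down-sets by the full existential completion $P^\exists$. They call $P$
\emph{$\exists$-supercompactifiable} if $\mG_P$ has weak dependent products and
a generic proof.

Their main results are two characterizations of this property. A full tripos
$P$ has it if and only if $\mC$ has weak dependent products and a generic
proof, if and only if the doctrine $\Psi_\mC$ of weak subobjects is a full
tripos~\cite[Cor.~7.6]{MT}. An arbitrary doctrine $P$ has it if and only if
$\Psi_{\mG_P}$ is a full tripos, if and only if $P^\exists$ is a full tripos,
if and only if $\sE_P$ is a topos~\cite[Thm.~6.2]{MT}.

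\paragraph{The existing proofs}
Only one of these conditions mentions a topos, yet both proofs in~\cite{MT} go
through toposes. The first uses the tripos-to-topos theorem, the description of
exact completions as tripos-to-topos constructions~\cite{MR}, and Menni's
characterization of the exact completions that are toposes~\cite{Menni}. The
second also uses regular completions of doctrines, an abstract Comparison
Lemma, Pitts' Comprehension Axiom~\cite{Pitts} and the Rule of Choice. Our
purpose is to prove both theorems, with the same hypotheses, using none of
these results.

\paragraph{Sections as graphs (Section~\ref{sec:weak})}
The detour through toposes serves above all to produce weak dependent products
from a tripos of weak subobjects. We produce them by one formula. A section is
coded by its graph in a weak power object. Codes are not unique, but a weak
dependent product does not ask for uniqueness, so nothing has to be quotiented.
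The evaluation arrow comes for free, because an existential statement about
weak subobjects holds only if an arrow witnesses it.

\paragraph{Generic elements (Sections~\ref{sec:triposes} and~\ref{sec:doctrines})}
Weak power objects, weak dependent products and generic proofs all say that
some presheaf is a quotient of a representable one. This property passes along
natural surjections, and it lifts from $\mC$ to $\mG_P$ by a one-line lemma.
The generic proof of $\mG_P$, for instance, is read off from two surjections
\[
\Psi_\mC(\Omega\times A)\twoheadrightarrow P^\exists(A)
\twoheadrightarrow\Psi_{\mG_P}(A,\alpha),
\]
where $\Omega$ classifies the predicates of $P$. Exact completions enter only
for the condition that $\sE_P$ be a topos, and we need only their description
by projective covers.

\paragraph{Related work}
The statements proved here are due to Maietti and Trotta and to Menni; our
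contribution is the route to them. The weak dependent products and the generic
proof that we obtain in $\mG_P$ are those of~\cite[Thms.~7.2 and~7.5]{MT},
with a shorter verification. The description of $P^\exists$ by weak subobjects,
and of $\forall$ and $\to$ by weak dependent products, is also in~\cite{MT}.
Over $\mathsf{Set}$, existential completions that are triposes were studied by
Hofstra~\cite{Hofstra} and by Frey~\cite{Frey24}, who shows that the completion
of a tripos is a tripos. Menni's theorem is extended to elementary quotient
completions in~\cite{MPR}. We also borrow three classical ideas. Coding by
graphs is how exponentials are built from power objects in a
topos~\cite[Ch.~IV]{MM}. The second-order definition of joins is
Prawitz's~\cite{Prawitz}, and is applied to triposes in~\cite[Thm.~1.4]{HJP}.
Dividing a weak classifier by extensional equality is the method
of~\cite{HJP,FS,Menni}.

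\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:weak}
treats weak subobjects. The two characterizations are Theorem~\ref{thm:main}
and Theorem~\ref{thm:doctrines}. Section~\ref{sec:sheaves}, on which they do
not depend, recovers the Comparison Lemma and the sheafification theorem
of~\cite{MT}.

\section{Preliminaries on doctrines and generic elements}\label{sec:prelim}

We use the notions of~\cite{MT}, phrased so as to display their common form. A
\emph{lex} category is one with finite limits. Presheaves may take large
values, and the action of an arrow $w$ is written $w^*$.

\subsection{Doctrines and triposes}

\begin{definition}
An element $z\in F(Z)$ of a presheaf $F$ is \textbf{generic} if every element
of every $F(T)$ equals $w^*z$ for some $w\colon T\to Z$.
\end{definition}

A natural transformation with surjective components sends generic elements to
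generic elements.

\begin{definition}
A \textbf{lex primary doctrine}, or just a \textbf{doctrine}, is a functor
$P\colon\mC^{\op}\to\mathsf{InfSl}$ with $\mC$ lex and values in
inf-semilattices. It is \textbf{full existential} if every $f^*$ has a left
adjoint $\exists_f$, subject to Frobenius reciprocity and to the
Beck--Chevalley condition for all pullbacks. It is a \textbf{full first-order
hyperdoctrine} if moreover the fibres are Heyting algebras, every $f^*$
preserves the Heyting operations, and every $f^*$ has a right adjoint
$\forall_f$, again subject to Beck--Chevalley.

A doctrine has \textbf{weak power objects} if $P(X\times-)$ has a generic
element for every $X$. A \textbf{full tripos} is a full first-order
hyperdoctrine with weak power objects.
\end{definition}

Taking $X=1$ shows that a doctrine with weak power objects itself has a generic
element.

\subsection{Weak subobjects and weak dependent products}

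For $\mD$ lex, the doctrine $\Psi_\mD$ of \textbf{weak subobjects} sends $A$ to
the poset reflection of $\mD/A$. We write $[f]$ for the class of an arrow $f$.
Reindexing and meets are given by pullback. By pasting of pullbacks, $\Psi_\mD$
is full existential, with
\[
\exists_g[f]=[gf],\qquad [g]\wedge\varphi=\exists_g\,g^*\varphi,\qquad
m^*\exists_m=\id\quad\text{for $m$ monic.}
\]
Given $f\colon X\to J$ and $g\colon J\to I$, define a presheaf of sections by
\[
(\Pi_gf)(T)=\{(h,e)\mid h\colon T\to I,\ \ e\colon J\times_IT\to X,\ \ fe=\pi_J\},
\]
where $\pi_J,\pi_T$ are the projections of the pullback of $g$ and $h$, and
$w^*(h,e)=(hw,\,e\circ(J\times_Iw))$.

\begin{definition}
A \textbf{weak dependent product} of $f$ along $g$ is a generic element of
$\Pi_gf$. A \textbf{generic proof} is a generic element of $\Psi_\mD$.
\end{definition}

These are the weakly terminal diagram of~\cite[Def.~2.22]{MT} and the class of
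the arrow of~\cite[Def.~2.24]{MT}, respectively.

\subsection{The category of elements and the full existential completion}

Let $P$ be a doctrine on $\mC$. Its \textbf{category of elements} $\mG_P$ has
as objects the pairs $(A,\alpha)$ with $\alpha\in P(A)$. An arrow
$(A,\alpha)\to(B,\beta)$ is an arrow $f\colon A\to B$ with
$\alpha\le f^*\beta$. This category is lex: $(1,\top)$ is terminal, and the
pullback of $(J,\beta)\to(I,\gamma)\leftarrow(T,\tau)$ is
$(J\times_IT,\ \pi_J^*\beta\wedge\pi_T^*\tau)$. The functors
\[
U\colon\mG_P\to\mC,\quad U(A,\alpha)=A,\qquad\qquad
\nabla\colon\mC\to\mG_P,\quad\nabla A=(A,\top)
\]
preserve finite limits, $\nabla$ is full and faithful, and $U\nabla=\id$.

\begin{definition}
The doctrine $P$ is \textbf{$\exists$-supercompactifiable} if $\mG_P$ has weak
dependent products and a generic proof.
\end{definition}

The \textbf{full existential completion} $P^\exists$~\cite{Trotta} has as fibre
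over $A$ the classes $[f,\beta]$ of pairs $f\colon B\to A$, $\beta\in P(B)$.
Here $[f,\beta]\le[f',\beta']$ if $f=f'k$ and $\beta\le k^*\beta'$ for some
$k$, and reindexing is by pullback. Such a pair is just an arrow
$(B,\beta)\to\nabla A$, and such a $k$ is just an arrow over $\nabla A$. Hence
\[
P^\exists(A)=\Psi_{\mG_P}(\nabla A).
\]
For $D$ in $\mG_P$, the identity of $UD$ is a monomorphism
$m_D\colon D\to\nabla UD$, natural in $D$. So we have a natural surjection
\begin{equation}\label{eq:restrict}
m_D^*\colon P^\exists(UD)\twoheadrightarrow\Psi_{\mG_P}(D).
\end{equation}

\section{A characterization of weak subobject triposes}\label{sec:weak}

This section proves the statement that~\cite[Cor.~5.10]{MT} derives from
Menni's theorem. We add an intermediate condition that is easier to check.

Say that $\varphi\in\Psi_\mD(A)$ \textbf{holds at} $a\colon T\to A$ if
$[a]\le\varphi$, that is, if $a$ factors through a representative of $\varphi$.
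Then $a^*\varphi$ holds at $t$ iff $\varphi$ holds at $at$, a meet holds iff
both its terms do, and the equality predicate $[\ang{\id,\id}]$ holds at
$\ang{a,b}$ iff $a=b$. The formula for $\exists_g$ and the adjunctions defining
$\forall_g$ and $\to$, when these exist, give the following rules.
\begin{itemize}
\item $\exists_g\varphi$ holds at $a$ iff $\varphi$ holds at some $b$ with
$gb=a$.
\item $\forall_g\varphi$ holds at $a$ iff $\varphi$ holds at the pullback of
$a$ along $g$, iff $\varphi$ holds at every $b$ such that $gb$ factors
through $a$.
\item $\varphi\to\psi$ holds at $a$ iff $\psi$ holds at every $at$ at which
$\varphi$ holds.
\end{itemize}

\begin{theorem}\label{thm:weak}
For a lex category $\mD$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mD$ has weak dependent products and a generic proof;
\item[(b)] $\Psi_\mD$ has weak power objects, and all its reindexing maps have
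right adjoints;
\item[(c)] $\Psi_\mD$ is a full tripos.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Psi=\Psi_\mD$.

(a)$\Rightarrow$(b). Let $(h,e)$ be generic for $\Pi_gf$. The inequality
$g^*[h']\le[f]$ says that $\Pi_gf$ has an element of the form $(h',e')$, which
happens iff $[h']\le[h]$. So $\forall_g[f]=[h]$. Next let
$\theta\in\Psi(\Lambda)$ be generic. For $f\colon X\times\Lambda\to X$ and
$g\colon X\to1$ we have $\Pi_gf\cong\mD(X\times-,\Lambda)$, and
$u\mapsto u^*\theta$ maps this presheaf onto $\Psi(X\times-)$. Hence the latter
has a generic element.

(b)$\Rightarrow$(c). Beck--Chevalley for $\forall$ follows from that for
$\exists$ by taking right adjoints. The map $[g]\wedge-=\exists_gg^*$ has the
right adjoint $[g]\to-:=\forall_gg^*$, which commutes with reindexing by
Beck--Chevalley. It remains to find joins. Let $\theta\in\Psi(\Lambda)$ be
generic, let $\pi_1,\pi_2$ be the projections of $A\times\Lambda$, and for
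$\varphi_1,\dots,\varphi_n\in\Psi(A)$, $n\ge0$, put
\[
\varphi=\forall_{\pi_1}\Big(\Big(\bigwedge\nolimits_k
(\pi_1^*\varphi_k\to\pi_2^*\theta)\Big)\to\pi_2^*\theta\Big).
\]
Modus ponens gives $\varphi_k\le\varphi$. If $\psi=u^*\theta$ is any upper
bound of the $\varphi_k$, reindexing the counit of $\forall_{\pi_1}$ along
$\ang{\id,u}$ gives $\varphi\le(\top\to\psi)=\psi$. So $\varphi$ is the join,
and its formula commutes with reindexing.

(c)$\Rightarrow$(a). A weak power object of $1$ is a generic proof. Now let
$f\colon X\to J$ and $g\colon J\to I$, and let $\varepsilon\in\Psi(X\times W)$
be generic for $\Psi(X\times-)$. Write $y\mem s$ for $\varepsilon(y,s)$, and
define
\begin{align*}
\omega(x,s)&:=\forall y\,\big((fy=fx\wedge y\mem s)\to y=x\big)
 &&\text{in }\Psi(X\times W),\\
\zeta&:=\forall_{g\times W}\,\exists_{f\times W}\,\omega
 &&\text{in }\Psi(I\times W).
\end{align*}
By the rules above:
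\begin{enumerate}
\item[(i)] $\omega$ holds at $\ang{x,s}$ iff, for all arrows $k$ and $y$, the
conditions $fy=fxk$ and $y\mem sk$ imply $y=xk$;
\item[(ii)] $\zeta$ holds at $\ang{h,s}\colon T\to I\times W$ iff there is $e$
such that $(h,e)\in(\Pi_gf)(T)$ and $\omega$ holds at $\ang{e,s\pi_T}$.
\end{enumerate}
Choose a representative $\ang{h,s}\colon Z\to I\times W$ of $\zeta$. As $\zeta$
holds at it, (ii) provides an element $(h,e)\in(\Pi_gf)(Z)$. We show that this
element is generic.

Given $(h',e')\in(\Pi_gf)(T)$, choose $s'\colon T\to W$ coding the graph of
$e'$, that is, with $(X\times s')^*\varepsilon=[\ang{e',\pi_T}]$. Then $\omega$
holds at $\ang{e',s'\pi_T}$. Indeed, suppose $fy=fe'k$ and $y\mem s'\pi_Tk$.
The second condition gives $v$ with $y=e'v$ and $\pi_Tv=\pi_Tk$, and the first
then reads $\pi_Jv=\pi_Jk$. So $v=k$ and $y=e'k$.

By (ii), $\zeta$ holds at $\ang{h',s'}$, so $\ang{h',s'}=\ang{h,s}w$ for some
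$w\colon T\to Z$. Put $k=J\times_Iw$. We have $fe'=\pi_J=fek$ and
$e'\mem s'\pi_T=s\pi_Zk$. Since $\omega$ holds at $\ang{e,s\pi_Z}$, (i) gives
$e'=ek$. Thus $(h',e')=w^*(h,e)$.
\end{proof}

\section{A characterization of $\exists$-supercompactifiable triposes}
\label{sec:triposes}

We now move generic elements between $\mC$ and $\mG_P$, with one lemma for each
direction. In both, $P$ is any doctrine on $\mC$.

\begin{lemma}\label{lem:down}
If $\mG_P$ has weak dependent products and a generic proof, so does $\mC$.
\end{lemma}

\begin{proof}
The functors $U$ and $\nabla$ preserve pullbacks, so they act on sections and
on weak subobjects, compatibly with reindexing. Let $z$ be generic for
$\Pi_{\nabla g}\nabla f$, respectively $\Psi_{\mG_P}$, and let $x$ be an
element of $\Pi_gf$, respectively $\Psi_\mC$. Then $\nabla x=w^*z$ for some
$w$, so $x=U\nabla x=(Uw)^*Uz$. Hence $Uz$ is generic.
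\end{proof}

\begin{lemma}\label{lem:up}
Let $F$ be a presheaf on $\mC$ with a generic element $z\in F(Z)$, and let
$\sigma\colon F\to P$ be natural. Then the presheaf on $\mG_P$ given by
\[
F_\sigma(T,\tau)=\{x\in F(T)\mid\tau\le\sigma(x)\}
\]
has the generic element $z\in F_\sigma(Z,\sigma(z))$. In particular, taking
$\sigma=\top$, the presheaf $F(U-)$ has a generic element.
\end{lemma}

\begin{proof}
If $x=w^*z$, then $\tau\le\sigma(x)$ says exactly that $w$ is an arrow
$(T,\tau)\to(Z,\sigma(z))$.
\end{proof}

\begin{theorem}[{\cite[Cor.~7.6]{MT}}]\label{thm:main}
For a full tripos $P$ on $\mC$, the following are equivalent:
\begin{enumerate}
\item[(1)] $P$ is $\exists$-supercompactifiable;
\item[(2)] $\mC$ has weak dependent products and a generic proof;
\item[(3)] $\Psi_\mC$ is a full tripos.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:weak} gives (2)$\Leftrightarrow$(3) and Lemma~\ref{lem:down}
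gives (1)$\Rightarrow$(2). Assume (2) and (3).

Let $f\colon(X,\alpha)\to(J,\beta)$ and $g\colon(J,\beta)\to(I,\gamma)$ be
arrows of $\mG_P$, and put $F=\Pi_{Ug}Uf$. An element of $(\Pi_gf)(T,\tau)$ is
a pair $(h,e)\in F(T)$ with $\tau\le h^*\gamma$ and
$\pi_J^*\beta\wedge\pi_T^*\tau\le e^*\alpha$. Together these inequalities say
that
\[
\tau\le\sigma(h,e):=h^*\gamma\wedge\forall_{\pi_T}(\pi_J^*\beta\to e^*\alpha).
\]
The map $\sigma$ is natural by Beck--Chevalley. So $\Pi_gf=F_\sigma$, which has
a generic element by Lemma~\ref{lem:up}.

Let $\xi\in P(\Omega)$ be generic, and consider
\[
\Psi_\mC(\Omega\times A)\longrightarrow P^\exists(A),\qquad
[\ang{u,f}]\longmapsto[f,u^*\xi].
\]
This is well defined, since $\ang{u,f}=\ang{u',f'}k$ implies $f=f'k$ and
$u^*\xi=k^*u'^*\xi$. It is natural in $A$, since both sides are reindexed by
pulling back $f$, and it is onto because $\xi$ is generic. Composing
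with~\eqref{eq:restrict} gives a natural surjection
$\Psi_\mC(\Omega\times U-)\twoheadrightarrow\Psi_{\mG_P}$. Its domain has a
generic element by (3) and Lemma~\ref{lem:up}. Hence $\mG_P$ has a generic
proof.
\end{proof}

\begin{example}
Under the axiom of choice, $\Psi_{\mathsf{Set}}$ is the powerset tripos. So
every full tripos on $\mathsf{Set}$, and in particular every localic or
realizability tripos, is $\exists$-supercompactifiable.
\end{example}

\section{A characterization of $\exists$-supercompactifiable doctrines}
\label{sec:doctrines}

For an arbitrary doctrine $P$, we compare $\Psi_{\mG_P}$ first with $P^\exists$
and then with the exact completion of $\mG_P$. Condition (b) of
Theorem~\ref{thm:weak} serves for both.

\subsection{The full existential completion}

\begin{proposition}\label{prop:transfer}
$\Psi_{\mG_P}$ is a full tripos if and only if $P^\exists$ is.
\end{proposition}

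\begin{proof}
Write $\Psi=\Psi_{\mG_P}$, and suppose it is a full tripos. Since $\nabla$
preserves finite limits, $P^\exists=\Psi(\nabla-)$ is a full first-order
hyperdoctrine. Let $z\in\Psi(\nabla X\times D)$ be generic for
$\Psi(\nabla X\times-)$. By~\eqref{eq:restrict}, $z=(\nabla X\times m_D)^*z'$
for some $z'\in P^\exists(X\times UD)$. Then $z'$ is also generic for
$\Psi(\nabla X\times-)$, and hence for $P^\exists(X\times-)$, as $\nabla$ is
full.

Conversely, suppose $P^\exists$ is a full tripos. We check (b).
By~\eqref{eq:restrict}, $\Psi(D\times-)$ is a quotient of
$P^\exists(UD\times U-)$, which has a generic element by Lemma~\ref{lem:up}.
Now let $g\colon D\to D'$, and put $m=m_D$, $n=m_{D'}$ and $\bar g=\nabla Ug$.
From $ng=\bar gm$ and $n^*\exists_n=\id$ we get $g^*=m^*\bar g^*\exists_n$.
Since $\exists_m$ is an order embedding and $\exists_mm^*=[m]\wedge-$,
\[
g^*\psi\le\varphi
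\iff[m]\wedge\bar g^*\exists_n\psi\le\exists_m\varphi
\iff\psi\le n^*\forall_{Ug}([m]\to\exists_m\varphi),
\]
where $\to$ and $\forall_{Ug}$ are those of $P^\exists$. So $g^*$ has a right
adjoint.
\end{proof}

\subsection{The exact category of elements}

Put $\sE_P=\exlex{\mG_P}$, and call regular epimorphisms \emph{covers}. We use
the basic description of the exact completion $\mE=\exlex{\mD}$ of a lex
category~\cite{CM,CV}: \emph{$\mE$ is exact and contains $\mD$ as a full
subcategory, the inclusion preserves finite limits, the objects of $\mD$ are
projective with respect to covers, and every object of $\mE$ is covered by one
of them.} It follows that taking images is a natural isomorphism
\begin{equation}\label{eq:sub}
\Psi_\mD(A)\cong\Sub_\mE(A)\qquad(A\in\mD).
\end{equation}
Indeed, it is onto because every subobject has a cover from $\mD$, and it
reflects the order by projectivity.

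Recall also that, in a regular category, pullback of subobjects along a cover
$c$ has the left inverse $\exists_c$. A subobject is in its range exactly when
it has equal pullbacks along the two legs of the kernel pair of $c$.

\begin{proposition}\label{prop:topos}
For $\mD$ lex, $\mE=\exlex{\mD}$ is a topos if and only if $\Psi_\mD$ is a full
tripos.
\end{proposition}

\begin{proof}
Suppose $\mE$ is a topos. By~\eqref{eq:sub}, reindexing in $\Psi_\mD$ has right
adjoints. For $X$ in $\mD$, cover the power object $\mathcal PX$ by some $W$ in
$\mD$. By projectivity, $\mD(-,W)$ maps onto
$\mE(-,\mathcal PX)|_\mD\cong\Psi_\mD(X\times-)$. So (b) holds.

Suppose $\Psi_\mD$ is a full tripos. It suffices to represent
$F=\Sub_\mE(X\times-)$ for each $X$ in $\mE$. Choose a cover $q\colon A\to X$
with $A$ in $\mD$. Taking images along $q\times-$ maps $\Psi_\mD(A\times-)$
naturally onto $F|_\mD$, so $F|_\mD$ has a generic element $M\in F(W)$. Put
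$N=(q\times W)^*M$, and let $R\rightarrowtail W\times W$ correspond
under~\eqref{eq:sub} to $\forall a\,(N(a,w)\leftrightarrow N(a,w'))$. For
$u,v\colon T\to W$ we have
\begin{equation}\label{eq:R}
\ang{u,v}\text{ factors through }R\iff u^*M=v^*M\ \text{ in }F(T).
\end{equation}
For $T$ in $\mD$, the left side says that $u^*M$ and $v^*M$ agree after
pullback along the cover $q\times T$. For general $T$, both sides can be tested
on a cover of $T$. So $R$ is an equivalence relation. Let $c\colon W\to Q$ be
its quotient. By~\eqref{eq:R} applied to the legs of $R$, we have
$M=c^*\bar M$ for some $\bar M\in F(Q)$.

Let $S\in F(Y)$. Choose a cover $d\colon T\to Y$ with $T$ in $\mD$, and $u$
with $u^*M=d^*S$. If $dt=dt'$, then $cut=cut'$ by~\eqref{eq:R}. Hence
$cu=\chi d$ for some $\chi\colon Y\to Q$, and $\chi^*\bar M=S$ because this
holds after pullback along $d$. If also $\chi'^*\bar M=S$, write $\chi'd=cu'$
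by projectivity. Then $u'^*M=d^*S=u^*M$, so $cu'=cu$ and $\chi'=\chi$. Thus
$(Q,\bar M)$ represents $F$.
\end{proof}

Together with Theorem~\ref{thm:weak}, this proves Menni's theorem~\cite{Menni}.
It also completes the second characterization.

\begin{theorem}[{\cite[Thm.~6.2]{MT}}]\label{thm:doctrines}
For a lex primary doctrine $P$, the following are equivalent:
\begin{enumerate}
\item[(1)] $P$ is $\exists$-supercompactifiable;
\item[(2)] $\Psi_{\mG_P}$ is a full tripos;
\item[(3)] $P^\exists$ is a full tripos;
\item[(4)] $\sE_P$ is a topos.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) is equivalent to (1) by Theorem~\ref{thm:weak}, to (3) by
Proposition~\ref{prop:transfer}, and to (4) by Proposition~\ref{prop:topos}.
\end{proof}

\begin{cor}[{\cite[Cor.~7.7]{MT}}]
If $P$ is $\exists$-supercompactifiable, then $P^\exists$ is an
$\exists$-supercompactifiable full tripos.
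\end{cor}

\begin{proof}
It is a full tripos by Theorem~\ref{thm:doctrines}, and its base satisfies
condition (2) of Theorem~\ref{thm:main} by Lemma~\ref{lem:down}.
\end{proof}

\paragraph{Graphical summary}
Writing (M) for ``has weak dependent products and a generic proof'', the whole
argument is the following diagram of implications.
\[
\begin{tikzcd}[column sep=large,row sep=large]
P^\exists\text{ tripos}\arrow[r,Leftrightarrow,"\ref{prop:transfer}"]
 &\Psi_{\mG_P}\text{ tripos}\arrow[r,Leftrightarrow,"\ref{prop:topos}"]
  \arrow[d,Leftrightarrow,"\ \ref{thm:weak}"]
 &\sE_P\text{ topos}\\
 &\mG_P\text{ (M)}\arrow[d,Rightarrow,shift right=3,"\ref{lem:down}\ "']&\\
\Psi_\mC\text{ tripos}\arrow[r,Leftrightarrow,"\ref{thm:weak}"]
 &\mC\text{ (M)}
  \arrow[u,Rightarrow,shift right=3,"{\ \ref{thm:main}\text{, for $P$ a tripos}}"']&
\end{tikzcd}
\]

\section{The Comparison Lemma and sheafification}\label{sec:sheaves}

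For completeness we derive the two results of~\cite{MT} that concern the
tripos-to-topos construction $\sT_Q$ of a full existential doctrine $Q$. The
objects of $\sT_Q$ are pairs $(A,\rho)$ with $\rho\in Q(A\times A)$ symmetric
and transitive. Its arrows $(A,\rho)\to(B,\sigma)$ are the predicates in
$Q(A\times B)$ that are strict, extensional, single-valued and total with
respect to $\rho$ and $\sigma$, composed as relations. The first proof is the
usual recognition argument for such categories (compare~\cite{Pitts}), and it
needs no regular completions.

\begin{theorem}[{\cite[Thm.~5.17]{MT}}]\label{thm:comparison}
For every lex primary doctrine $P$ we have $\sT_{P^\exists}\simeq\sE_P$.
\end{theorem}

\begin{proof}
By~\eqref{eq:sub}, $P^\exists\cong\Sub_{\sE_P}(\nabla-)$. So an object
$(A,\rho)$ is an equivalence relation on a subobject $|\rho|$ of $\nabla A$.
Send it to the quotient $X_\rho$. Pullback along the cover
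$|\rho|\times|\sigma|\to X_\rho\times X_\sigma$ is an order isomorphism from
the relations between $X_\rho$ and $X_\sigma$ to the strict extensional
predicates. It takes the diagonal of $X_\rho$ to $\rho$, commutes with
converse, and preserves composition because the quotient maps are covers. Hence
it matches the single-valued total relations, which are the graphs of arrows
$X_\rho\to X_\sigma$, with the arrows $(A,\rho)\to(B,\sigma)$. We obtain a full
and faithful functor. It is essentially surjective, since every object of
$\sE_P$ is a quotient of some $D$ in $\mG_P$, and $D$ is a subobject of
$\nabla UD$.
\end{proof}

The last deduction is that of~\cite{MT}. It uses the following
result~\cite[Prop.~3.5]{HJP}, \cite{Frey15}: if $\ell\dashv\iota$ are morphisms
of doctrines between triposes on the same base, with $\iota\colon P\to Q$ and
$\ell\iota=\id$, then they induce a geometric embedding
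$\sT_P\hookrightarrow\sT_Q$.

\begin{cor}[{\cite[Thm.~8.1 and Cor.~8.2]{MT}}]
If $P$ is an $\exists$-supercompactifiable full tripos, there is a geometric
embedding $\sT_P\hookrightarrow\sT_{P^\exists}\simeq\sE_P$. Hence $\sT_P$ is
the topos of sheaves for a Lawvere--Tierney topology on $\sE_P$.
\end{cor}

\begin{proof}
Put $\iota(\alpha)=[\id,\alpha]$ and $\ell[f,\beta]=\exists_f\beta$. Then
$\ell\iota=\id$, and $\ell\dashv\iota$ because $[f,\beta]\le\iota(\alpha)$
means $\beta\le f^*\alpha$. Both maps are natural and preserve finite meets,
$\ell$ by Beck--Chevalley and Frobenius reciprocity. Since $P^\exists$ is a
tripos by Theorem~\ref{thm:doctrines}, the quoted result applies. Finally,
geometric embeddings correspond to topologies~\cite[Ch.~VII]{MM}.
\end{proof}

\section{Conclusion}

Apart from the condition that $\sE_P$ be a topos, the two characterizations
of~\cite{MT} are statements about generic elements, and they can be proved
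inside $\mC$ and $\mG_P$. Weak dependent products are defined by a formula of
the tripos of weak subobjects, and generic elements travel between the two
categories by Lemmas~\ref{lem:down} and~\ref{lem:up}. Quotients are needed only
to turn weak power objects into power objects.

\end{document}
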